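\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\head}[1]{\medskip\noindent #1\par\nobreak\noindent}

\begin{document}

\begin{center}
{\large\bf Interpolation of finite schemes and higher order embeddings\\
of abelian varieties of type $(1,\ldots,1,d)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}
\noindent\textbf{Résumé -} Soit $A$ une variété abélienne de dimension $g$ et de nombre de Picard $1$, munie d'un fibré ample $L$ de type $(1,\ldots,1,d)$. Tout sous-schéma fini de $A$, une fois translaté par un point général, impose à $|L|$ le nombre attendu de conditions. Le problème d'interpolation pour des gros points généraux est ainsi résolu sur ces variétés, quels que soient $g$, le nombre de points et leurs multiplicités. Sur $\mathbb C$, on en déduit que $L$ est $k$-très ample dès que $d>2^{g-1}(k+1)$, la constante $2^{g-1}$ étant asymptotiquement optimale.

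\vspace*{2mm}
\noindent\textbf{Abstract -} Let $A$ be an abelian variety of dimension $g$ and Picard number $1$, with an ample line bundle $L$ of type $(1,\ldots,1,d)$. Every finite subscheme of $A$, once translated by a general point, imposes the expected number of conditions on $|L|$. This solves the interpolation problem for general fat points on these varieties, for any $g$, any number of points and any multiplicities. Over $\mathbb C$, we deduce that $L$ is $k$-very ample as soon as $d>2^{g-1}(k+1)$, and that the constant $2^{g-1}$ is asymptotically optimal.

\bigskip
\noindent\textbf{Abridged version}

Let $A$ be an abelian variety of dimension $g\geq1$ over an algebraically closed field $\mathbb K$ of any characteristic. Let $L$ be an ample line bundle on $A$ and put $d=h^0(A,L)$. For a finite subscheme $Z\subset A$, we write $\ell(Z)$ for its length and $h_L(Z)$ for the rank of the restriction map
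$$H^0(A,L)\longrightarrow H^0(Z,L|_Z).$$
Thus $h_L(Z)\leq\min\{\ell(Z),d\}$. The interpolation problem asks when equality holds, in particular for a union of fat points in general position. The same question for line bundles on $\mathbb P^2$ is the subject of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.

\head{Definition 1}
\textit{We call $Z$ independent (for $L$) if $h_L(Z)=\ell(Z)$, and dependent otherwise. We denote by $\nu(L)$ the least length of a dependent subscheme. Thus $L$ is $k$-very ample, in the sense that all subschemes of length $k+1$ are independent, if and only if $k+1<\nu(L)$.}

\head{Remark 2}
In arbitrary dimension, the interpolation problem was solved by Alexander and Hirschowitz for double points of projective space (cf.\cite{AH1}). They also solved it on any projective variety, when the multiplicities are bounded and the line bundle is sufficiently positive in terms of the bound (cf.\cite{AH2}). Zahariuc removed all restrictions on the number of points and their multiplicities for certain complex surfaces, among them the very general abelian surface of type $(1,d)$ (cf.\cite{Z2}). His proof specializes to a ruled surface over an elliptic curve, where the required statement is false in positive characteristic (cf.\cite{Z1}). We know of no earlier result of this kind in dimension $\geq3$.

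\head{Definition 3}
\textit{Let $K(L)$ be the kernel of the isogeny $\varphi_L:A\to\hat A=\Pic^0A$, $a\mapsto t_a^*L\otimes L^{-1}$. The exponent $e(L)$ is the least positive integer that kills the group scheme $K(L)$. We say that $L$ is cyclic if $e(L)=d$.}

\medskip
When the characteristic does not divide $d$, the bundle $L$ has a type $(d_1,\ldots,d_g)$, with $d_1|\cdots|d_g$, $d=d_1\cdots d_g$ and $e(L)=d_g$. In that case, cyclic means of type $(1,\ldots,1,d)$. A very general complex polarized abelian variety of any given type has Picard number $1$.

\medskip
\noindent - In our main result the scheme $Z$ is arbitrary. Its points keep their relative positions, and only one translation is chosen generically.

\head{Theorem 4}
\textit{Suppose that $A$ has Picard number $1$ and that $L$ is cyclic. Then, for every finite subscheme $Z\subset A$ and for general $a\in A$,}
$$h_L(Z+a)=\min\{\ell(Z),d\}.$$

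\head{Corollary 5}
\textit{Under the same hypotheses, let $r$ and $m_1,\ldots,m_r$ be any positive integers. The sections of $L$ vanishing to order at least $m_1,\ldots,m_r$ at $r$ general points form a vector space of dimension}
$$\max\Bigl\{0,\ d-\sum_{i=1}^r\binom{m_i+g-1}{g}\Bigr\}.$$

\noindent - Now let $\mathbb K=\mathbb C$. The conclusion of Theorem 4 fails for every other type.

\head{Proposition 6}
\textit{If $L$ is not cyclic, there is a set of $d$ points of $A$ all of whose translates are dependent.}

\medskip
\noindent - Finally, we obtain a statement about all finite subschemes, with no translation.

\head{Theorem 7}
\textit{Let $A$ be a complex abelian variety of dimension $g$ and Picard number $1$, and let $L$ be of type $(1,\ldots,1,d)$. Then}
$$d\ \leq\ 2^{g-1}\,\nu(L)\ \leq\ (d^{1/g}+6)^g.$$
\textit{In particular, $L$ is $k$-very ample if $d>2^{g-1}(k+1)$. For fixed $g$ and $d\to\infty$, the largest $k$ for which $L$ is $k$-very ample is asymptotic to $d/2^{g-1}$.}

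\head{Remark 8}
For $g=2$ we recover the bound $d\geq 2k+3$ of Bauer and Szemberg (cf.\cite{BS}). For $k=1$ we obtain, on every abelian variety of Picard number $1$, the bound $d>2^g$ that Debarre, Hulek and Spandaw proved for a general one (cf.\cite{DHS}). For arbitrary $g$ and $k$, the best bound we have found in the literature is $d\geq\sum_{i=0}^g(k+1)^i$, for general $(A,L)$. It comes from the stronger property of $k$-jet ampleness (cf.\cite{It},\cite{Ca}). The bound of Theorem 7 is linear in $k$.

\bigskip
\noindent\textbf{Complete version}

\medskip
\noindent 1.1 We keep the notation above, with $\mathbb K$ arbitrary until 1.7. General facts on abelian varieties are taken from \cite{Mum} and \cite{BL}. Let $\mathcal P$ be the normalized Poincaré bundle on $A\times\hat A$. For $\alpha\in\hat A$, let $P_\alpha$ be the corresponding line bundle on $A$. The Fourier--Mukai functor is
$$\Phi:D^b(A)\to D^b(\hat A),\qquad \Phi(F)=Rp_{2*}(p_1^*F\otimes\mathcal P).$$

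\head{Proposition 1.2 (cf.\cite{Muk}, Theorem 2.2 and Proposition 3.11)}
\vspace*{-5mm}
\begin{enumerate}
\item \textit{The functor $\Phi$ is an equivalence of categories.}
\item \textit{The transform $\hat L:=\Phi(L)$ is a vector bundle of rank $d$, with fibre $H^0(A,L\otimes P_\alpha)$ at $\alpha$, and $\varphi_L^*\hat L\cong H^0(A,L)\otimes L^{-1}$.}
\end{enumerate}

\head{Definition 1.3}
\textit{For a finite subscheme $Z\subset A$, let $q_Z:L\to L|_Z$ be the quotient map. We put $E_Z:=\Phi(L|_Z)$ and}
$$\rho_Z:=\Phi(q_Z):\hat L\longrightarrow E_Z.$$
\textit{We denote by $\Delta_Z\subset\hat A$ the closed set where $\rho_Z$ is not surjective.}

\medskip
The transform of a sheaf of length $1$ is a line bundle in $\Pic^0\hat A$. Hence $E_Z$ is a vector bundle of rank $\ell(Z)$, filtered by such line bundles, and $\det E_Z\in\Pic^0\hat A$. By base change, the fibre of $\rho_Z$ at $\alpha$ is the restriction to $Z$ of the sections of $L\otimes P_\alpha$. Since $t_a^*L\cong L\otimes P_{\varphi_L(a)}$, we get
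\begin{equation}\label{rank}
\operatorname{rank}\rho_Z(\alpha)=h_{L\otimes P_\alpha}(Z),\qquad
\operatorname{rank}\rho_Z(\varphi_L(a))=h_L(Z+a).
\end{equation}

\noindent - The next two propositions are the two halves of an induction on the length. The first uses the smallness of $c_1(\hat L)$. On abelian surfaces, minimality of the first Chern class is a familiar tool in the study of Fourier--Mukai transforms of stable sheaves (cf.\cite{Yo}).

\head{Proposition 1.4}
\textit{Suppose that $A$ has Picard number $1$. If $\Delta_Z\neq\hat A$ and $\ell(Z)<e(L)$, then $\Delta_Z$ has codimension at least $2$.}

\head{Proof}
Put $n=\ell(Z)$ and $\varphi=\varphi_L$, and suppose that $\Delta_Z$ contains a prime divisor $N$. We show that $n\geq e(L)$.

The map $\bigwedge^n\rho_Z$ is nonzero and vanishes along $N$. It therefore gives a nonzero map
$$\textstyle\bigwedge^n\hat L\longrightarrow(\det E_Z)(-N).$$
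Pull it back by $\varphi$. By 1.2.2, the source becomes a direct sum of copies of $L^{-n}$. Hence the line bundle
\begin{equation}\label{eff}
L^n\otimes\varphi^*(\det E_Z)\otimes O_A(-\varphi^*N)
\end{equation}
has a nonzero section.

As the Picard number is $1$, we have $\varphi^*N=cL$ in $NS(A)\otimes\mathbb Q$ for some $c\in\mathbb Q$. Since $\varphi^*N$ is effective and nonzero, $c>0$. The class of (\ref{eff}) is $(n-c)L$, so intersecting with $L^{g-1}$ gives $c\leq n$.

Identify $A$ with the dual of $\hat A$, so that $\hat\varphi=\varphi$. Let $\varphi_N:\hat A\to A$ be the homomorphism attached to $O_{\hat A}(N)$, and put $u=\varphi_N\circ\varphi\in\End(A)$. The homomorphism attached to $\varphi^*N$ is $\hat\varphi\circ\varphi_N\circ\varphi=\varphi\circ u$. Therefore
$$\varphi\circ u=c\,\varphi\quad\text{in }\Hom(A,\hat A)\otimes\mathbb Q.$$
Since $\varphi$ is an isogeny, $u=c$ in $\End(A)\otimes\mathbb Q$. The ring $\End(A)$ is a free $\mathbb Z$-module of finite rank, so $u$ is integral over $\mathbb Z$. It follows that $c$ is an integer and that $u$ is multiplication by $c$. By its definition, $u$ kills $K(L)$. Thus $e(L)\leq c\leq n$. $\blacksquare$

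\head{Proposition 1.5}
\textit{Let $Z'\subset Z$ be finite subschemes with $\ell(Z)=\ell(Z')+1$. If $\Delta_{Z'}$ has codimension at least $2$, then $\Delta_Z\neq\hat A$.}

\head{Proof}
The surjection $L|_Z\to L|_{Z'}$ gives an exact sequence of vector bundles
$$0\to P\to E_Z\to E_{Z'}\to0,$$
where $P$ is a line bundle. The composite of $\rho_Z$ with $E_Z\to E_{Z'}$ is $\rho_{Z'}$, so $\rho_Z$ maps $\ker\rho_{Z'}$ into $P$. If this map $\ker\rho_{Z'}\to P$ is nonzero, it is generically surjective. Then $\rho_Z$ is generically surjective too, and we are done.

Suppose instead that it is zero. On $\hat A\setminus\Delta_{Z'}$, where $\rho_{Z'}$ is surjective, we can then write
$$\rho_Z=s\circ\rho_{Z'}\qquad\text{with}\quad s:E_{Z'}\to E_Z.$$
Both sheaves are locally free, $\hat A$ is smooth, and $\Delta_{Z'}$ has codimension at least $2$. So $s$ extends to $\hat A$, and the identity holds everywhere.

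By 1.2.1, $\Phi$ is fully faithful. Hence $s=\Phi(\sigma)$ for some map of sheaves $\sigma:L|_{Z'}\to L|_Z$, and $q_Z=\sigma\circ q_{Z'}$. As $q_Z$ is surjective, so is $\sigma$. This is impossible, since $\ell(Z')<\ell(Z)$. $\blacksquare$

\head{Theorem 1.6}
\textit{Suppose that $A$ has Picard number $1$. Let $L$ be any ample line bundle and $Z\subset A$ any finite subscheme. Then:}
\begin{enumerate}
\item \textit{$h_L(Z+a)\geq\min\{\ell(Z),e(L)\}$ for general $a\in A$;}
\item \textit{if $\ell(Z)<e(L)$, the points $a$ for which $Z+a$ is dependent form a closed set of codimension at least $2$;}
\item \textit{if $L$ is cyclic, $h_L(Z+a)=\min\{\ell(Z),d\}$ for general $a\in A$.}
\end{enumerate}

\head{Corollary 1.7}
\textit{Suppose that $A$ has Picard number $1$ and that $L$ is cyclic.}
\begin{enumerate}
\item \textit{For any positive integers $m_1,\ldots,m_r$ and general $x_1,\ldots,x_r\in A$,}
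$$h^0(A,L\otimes\mathfrak m_{x_1}^{m_1}\cdots\mathfrak m_{x_r}^{m_r})=\max\Bigl\{0,\ d-\sum_i\binom{m_i+g-1}{g}\Bigr\}.$$
\item \textit{In characteristic $0$, let $X\subset\mathbb P^{d-1}$ be the closure of the image of the rational map defined by $|L|$. For every $r\geq1$, the secant variety swept out by the spans of $r$ points of $X$ has dimension $\min\{r(g+1),d\}-1$.}
\end{enumerate}

\head{Proof of the Theorem}
Put $n=\min\{\ell(Z),e(L)\}$. A composition series of $O_Z$ provides subschemes
$$\emptyset=Z_0\subset Z_1\subset\cdots\subset Z_n\subset Z,\qquad\ell(Z_j)=j.$$
We have $\Delta_{Z_0}=\emptyset$. Suppose that $j<n$ and $\Delta_{Z_j}\neq\hat A$. As $j<e(L)$, Proposition 1.4 shows that $\Delta_{Z_j}$ has codimension at least $2$. Proposition 1.5 then gives $\Delta_{Z_{j+1}}\neq\hat A$.

By induction, $\Delta_{Z_n}\neq\hat A$. Since $\varphi_L$ is finite and surjective, (\ref{rank}) gives $h_L(Z+a)\geq h_L(Z_n+a)=n$ for general $a$. This is assertion 1, and assertion 3 is the case $e(L)=d$. If $\ell(Z)<e(L)$, then $Z=Z_n$, and one more application of 1.4 gives assertion 2. $\blacksquare$

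\head{Proof of the Corollary}
The schemes defined by the ideals $\prod\mathfrak m_{x_i}^{m_i}$ have length $\sum\binom{m_i+g-1}{g}$. They form a flat family over the irreducible variety of $r$-tuples of distinct points. The tuples for which the restriction map has maximal rank form an open set. By 1.6.3, this set contains a translate of every tuple, so it is dense. This proves assertion 1.

By Terracini's lemma, the dimension of the secant variety is $h_L(Z)-1$, where $Z$ is a union of $r$ general double points. So assertion 2 follows by taking all $m_i=2$. $\blacksquare$

\medskip
\noindent - From now on $\mathbb K=\mathbb C$. Write $A=V/\Lambda$, and let $\omega$ be the alternating form of $L$ on $\Lambda$. Choose a symplectic basis $\lambda_1,\ldots,\lambda_g,\mu_1,\ldots,\mu_g$ of $\Lambda$ with $\omega(\lambda_i,\mu_i)=d_i$, where $(d_1,\ldots,d_g)$ is the type of $L$. We need two elementary facts. The second is a form of classical apolarity (cf.\cite{IK}).

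\head{Proposition 1.8}
\textit{Let $\pi:B\to A$ be an isogeny and let $Z\subset A$ be dependent for $L$. Then $\pi^{-1}(Z)$, which has length $\deg(\pi)\,\ell(Z)$, is dependent for $\pi^*L$.}

\head{Proof}
The restriction map $H^0(B,\pi^*L)\to H^0(\pi^{-1}(Z),\pi^*L)$ is equivariant for the finite group $\ker\pi$. If it were surjective, it would remain surjective on invariants. But the map on invariants is $H^0(A,L)\to H^0(Z,L|_Z)$. $\blacksquare$

\head{Proposition 1.9}
\textit{Every subscheme $Z$ that is dependent for $L$ contains a nonempty dependent subscheme $W$ with the following properties:}
\begin{enumerate}
\item \textit{the algebra $R=H^0(W,O_W)$ has a linear form $\theta$ such that the pairing $(f,f')\mapsto\theta(ff')$ is nondegenerate;}
\item \textit{whenever $L\cong L_1\otimes L_2$, we have $h_{L_1}(W)+h_{L_2}(W)\leq\ell(W)$.}
\end{enumerate}

\head{Proof}
Put $S=H^0(Z,O_Z)$ and trivialize $L$ on $Z$. There is a nonzero linear form $\theta$ on $S$ that vanishes on the image of $H^0(A,L)$. The set $I=\{f\in S:\theta(fS)=0\}$ is a proper ideal. Let $R=S/I$ and $W=\operatorname{Spec}R$. The form $\theta$ descends to $R$, where it satisfies assertion 1 by the definition of $I$. It still vanishes on the image of $H^0(A,L)$, so $W$ is dependent.

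Given $L\cong L_1\otimes L_2$, choose trivializations of $L_1$ and $L_2$ on $W$ whose product is that of $L$. The images of $H^0(A,L_1)$ and $H^0(A,L_2)$ in $R$ are then orthogonal for a nondegenerate pairing. Their dimensions add up to at most $\dim R$. $\blacksquare$

\medskip
\noindent - In the next theorem, the lower bound is obtained by dividing $L$ by $2$ on an isogenous variety, as is done with $\mathbb Q$-twisted sheaves (cf.\cite{JP}). The upper bound adapts the estimate for local apolar schemes of Bernardi and Ranestad (cf.\cite{BR}). Theorem 7 is the case $d_g=d$.

\head{Theorem 1.10}
\textit{Let $A$ be a complex abelian variety of Picard number $1$, and let $L$ be ample of type $(d_1,\ldots,d_g)$, with $d=d_1\cdots d_g$. Then}
$$d_g\ \leq\ 2^{g-1}\,\nu(L)\ \leq\ (d^{1/g}+6)^g.$$

\head{Proof of the lower bound}
Let $\Lambda'\subset\Lambda$ be generated by the $\mu_i$ and the $\lambda_i'$, where $\lambda_i'=2\lambda_i$ if $d_i$ is odd and $\lambda_i'=\lambda_i$ if $d_i$ is even. Put $B=V/\Lambda'$ and let $\pi:B\to A$ be the natural isogeny. Then $B$ has Picard number $1$.

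The form $\omega/2$ is integral on $\Lambda'$. By the Appell--Humbert theorem and the divisibility of $\Pic^0B$, there is an ample line bundle $M$ on $B$ with $\pi^*L\cong M^2$. We have $K(M)\cong\bigoplus_i(\mathbb Z/d_i'\mathbb Z)^2$, where $d_i'=d_i$ if $d_i$ is odd and $d_i'=d_i/2$ if $d_i$ is even. In particular $e(M)\geq d_g'$.

By 1.8, there is a subscheme of $B$ of length $\deg(\pi)\,\nu(L)$ that is dependent for $M^2$. Inside it, choose $W$ as in 1.9 and put $n=\ell(W)$. Then
$$1\leq n\leq\deg(\pi)\,\nu(L).$$
Apply 1.6.1 and (\ref{rank}) to $B$, $M$ and $W$. They show that $h_{M\otimes P_\alpha}(W)\geq\min\{n,e(M)\}$ for all $\alpha$ in a dense open set $U\subset\hat B$. Take $\alpha\in U\cap(-U)$ and apply 1.9.2 to the factorization $M^2\cong(M\otimes P_\alpha)\otimes(M\otimes P_{-\alpha})$. We get
$$2\min\{n,e(M)\}\leq n.$$
Since $n\geq1$, the minimum must be $e(M)$. Therefore
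$$2d_g'\leq\deg(\pi)\,\nu(L).$$
If $d_g$ is even, then $2d_g'=d_g$ and $\deg\pi\leq2^{g-1}$. If $d_g$ is odd, then $2d_g'=2d_g$ and $\deg\pi=2^g$. In both cases $d_g\leq2^{g-1}\nu(L)$. $\blacksquare$

\head{Proof of the upper bound}
Let $s\geq1$ be the least integer with $\binom{s+g}{g}>d$. Then
$$\frac{s^g}{g!}\leq\binom{s-1+g}{g}\leq d.$$
Fix $x\in A$. The scheme defined by $\mathfrak m_x^{s+1}$ has length $\binom{s+g}{g}>d$, so it is dependent. Inside it, choose $W=\operatorname{Spec}R$ as in 1.9. The maximal ideal $\mathfrak n$ of $R$ satisfies $\mathfrak n^{s+1}=0$.

Put $b=\lfloor s/2\rfloor+1$. As $2b\geq s+1$, the subspace $\mathfrak n^b$ is isotropic for the pairing of 1.9.1. Hence $\dim\mathfrak n^b\leq\frac12\dim R$, and
$$\nu(L)\leq\dim R\leq2\dim R/\mathfrak n^b\leq2\binom{b-1+g}{g}\leq\frac{2\,(s/2+g)^g}{g!}.$$
Using $s\leq(g!\,d)^{1/g}$ and $g!\geq(g/3)^g$, we conclude that
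$$2^{g-1}\nu(L)\leq\frac{(s+2g)^g}{g!}\leq\Bigl(d^{1/g}+\frac{2g}{(g!)^{1/g}}\Bigr)^g\leq(d^{1/g}+6)^g.\qquad\blacksquare$$

\noindent - It remains to prove Proposition 6. The key point is a linear dependence in orbits of finite Heisenberg groups, found by Malikiosis in the setting of Gabor frames (cf.\cite{Ma}).

\head{Proposition 1.11}
\textit{Let $A$ be a complex abelian variety of dimension $g\geq2$ and of any Picard number. If $d_{g-1}>1$, there is a set $Z\subset A$ of $d$ points such that $h_L(Z+a)<d$ for all $a\in A$.}

\head{Proof}
Let $p$ be a prime dividing $d_{g-1}$. Let $\Lambda_0\supset\Lambda$ be generated by all the $\mu_i$, the $\lambda_i/d_i$ for $i\leq g-2$, and the $p\lambda_i/d_i$ for $i=g-1,g$. The isogeny $\pi:A\to A_0=V/\Lambda_0$ has degree $d/p^2$. The form $\omega$ is integral on $\Lambda_0$, and $\pi^*:\Pic^0A_0\to\Pic^0A$ is surjective. So $L\cong\pi^*L_0$, with $L_0$ of type $(1,\ldots,1,p,p)$. By 1.8, it is enough to find $p^2$ points of $A_0$ all of whose translates are dependent for $L_0$.

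We use the Schrödinger representation of the theta group (cf.\cite{BL}, Chapter 6). It provides a decomposition $K(L_0)=K'\oplus K''$, with $K'\cong K''\cong(\mathbb Z/p\mathbb Z)^2$, and an identification of $H^0(A_0,L_0)^*=\mathbb C^p\otimes\mathbb C^p$ with the space $\mathrm{Mat}_p$ of $p\times p$ matrices. The rational map $f:A_0\dashrightarrow\mathbb P(\mathrm{Mat}_p)$ defined by $|L_0|$ is equivariant. Translation by $x\in K'$ corresponds to $v\mapsto U_xv$, and translation by $y\in K''$ to $v\mapsto vU_y$. The matrices $U_x$ and $U_y$ are products of a power of the cyclic shift and a power of $\operatorname{diag}(1,\zeta,\ldots,\zeta^{p-1})$, where $\zeta$ is a primitive $p$-th root of unity. They have trace zero when $x,y\neq0$.

If $v$ is invertible, the nonzero linear form $w\mapsto\operatorname{tr}(v^{-1}w)$ vanishes on all the matrices
$$U_xv\quad(x\in K'\setminus\{0\}),\qquad vU_y\quad(y\in K''\setminus\{0\}).$$
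So these matrices do not span $\mathrm{Mat}_p$. This is a closed condition on $v$, so it holds for every $v$.

The set $(K'\cup K'')\setminus\{0\}$ has $2(p^2-1)\geq p^2$ elements. Let $Z_0$ consist of $p^2$ of them. The base locus of $|L_0|$ is invariant under $K(L_0)$. If $a$ lies outside it, we have just seen that $f(Z_0+a)$ lies in a hyperplane. If $a$ lies in it, all sections vanish on $Z_0+a$. In both cases $Z_0+a$ is dependent. $\blacksquare$

\head{Remark 1.12}
Proposition 1.11 concerns special configurations of points. It does not decide whether \emph{general} fat points impose the expected number of conditions on a non-cyclic polarization. For those types, Theorem 1.6 gives independence only up to total length $d_g$.

\end{document}
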